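\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\dw}{\dot{w}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Cuspidal Representations of Kac-Moody Groups]{Cuspidal Representations and Bernstein Decomposition for Kac-Moody Groups}
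\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible cuspidal representations of a complete Kac-Moody group of indefinite type over any finite field: each of them is induced from a compact parabolic subgroup. We deduce a Bernstein decomposition, construct types, and compute the homological duals whose behaviour was conjectured by Hristova and Rumynin.
\end{abstract}

\maketitle

Two principles organise the smooth representations of a reductive $p$-adic group. One is Bernstein's decomposition \cite{Ber}: the category splits into components, each attached to a cuspidal representation of a Levi subgroup. The other is the expectation that cuspidal representations are induced from open subgroups, compact modulo centre, and that every component is controlled by a type \cite{BK2}. The second principle lies much deeper. Bushnell and Kutzko proved compact induction for $\mathrm{GL}_n$ \cite{BK1}, Fintzen for tame groups when $p$ does not divide the order of the Weyl group \cite{Fin}, and Weissman for groups of rank one, through a theorem about trees \cite{Wei}.

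Hristova and Rumynin began to carry the $p$-adic theory over to a complete Kac-Moody group $G$ over a finite field \cite{HR}. They bounded the projective dimension of the category $\M(G)$ of smooth representations, proved a localisation theorem and posed two conjectures on homological duality. The other work known to us concerns mainly representations with Iwahori-fixed vectors \cite{DJ,CW,CLT}, or rank two, where the building is a tree and Houdayer and Morando have recently established uniform admissibility \cite{HM}. We know of no earlier classification of cuspidal representations in indefinite type.

Here we establish both principles for Kac-Moody groups, with no restriction on the rank or the finite field and without assuming symmetrisability. The results are complete if the Dynkin diagram has no affine subdiagram. In general they cover everything except the representations that come from positive depth representations of affine Levi factors, and these are split off as a direct factor of $\M(G)$.

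The proof rests on one observation. Moy and Prasad find the depth of a representation by optimising over the building \cite{MP}. For a Kac-Moody group the parameter space is the Tits cone, and we have to choose a Weyl group invariant function to optimise. In affine type the available convex functions depend only on the null root, so the optimum need not be unique. In indefinite type there is a \emph{strictly convex} invariant function. Different optimal points then carry orthogonal subspaces of the representation, which is therefore induced from the stabiliser of one of them. The use of convexity is modelled on Kempf's theory of instability \cite{Kem}.

The paper is arranged as follows. In Section 1 we recall the Mathieu-Rousseau completion $G$ and set up Harish-Chandra induction from its parabolic subgroups. These subgroups are open and their unipotent radicals are compact, so the formalism resembles that of finite reductive groups. In Section 2 we introduce the filtration subgroups, the convex function and the optimal characters.

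Section 3 contains our first main result, Theorem~\ref{cusp}. In indefinite type the cuspidal representations form a direct factor of $\M(G)$. Compact induction identifies this factor with a product of module categories over explicit direct factors of finite group algebras. The coefficients may have any characteristic other than that of the ground field.

From Section 4 onwards the coefficients are complex. The second main result, Theorem~\ref{bern}, is the Bernstein decomposition with its types. One consequence has no $p$-adic counterpart: if $G$ is of indefinite type and all proper subdiagrams are of finite type, then every irreducible representation of positive depth is cuspidal.

In Section 5 we compute the homological dual of an admissible representation (Theorem~\ref{dual}). This shows exactly when the concentration conjecture \cite[Conj.~8.2]{HR} holds for the admissible simple objects of a component. It holds, for instance, for cocompact hyperbolic reflection groups without affine subdiagrams, while both conjectures of \cite{HR} fail in general. We also deduce that, in the absence of affine subdiagrams, every irreducible representation with compactly supported matrix coefficients is compactly induced (Corollary~\ref{compact}).

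\section{Complete Kac-Moody Groups}

Let $\sA=(a_{ij})$ be a generalised Cartan matrix indexed by a finite set $S$. We write $W$ for its Weyl group, $Q=\bigoplus_i\Z\alpha_i$ for its root lattice, $Q_+$ for the positive cone in $Q$, and $\Delta\supseteq\Delta_+$ for the roots and the positive roots, imaginary ones included. A subset $J\subseteq S$ is \emph{spherical} if $W_J$ is finite. We denote by $J^\infty$ the union of the non-spherical connected components of $J$. Each of these components is affine or indefinite. We put $J^\perp=\{i\in S\mid a_{ij}=0\mbox{ for all }j\in J\}$. The notation $wJ=K$ means that $w$ maps the simple roots indexed by $J$ onto those indexed by $K$.

Let $\F_q$ be a finite field of characteristic $p$, and let $G$ be the Mathieu-Rousseau group over $\F_q$ of a root datum of type $\sA$. It is locally compact and has a BN-pair with $B=T\ltimes U$, where $T$ is finite and $U$ is an open pro-$p$ group. We lift $w\in W$ to a product $\dw$ of the standard lifts of simple reflections. Call $\Psi\subseteq\Delta_+$ \emph{closed} if it contains every root that is a sum of its elements. We use the following facts \cite[\S3]{Rou}, \cite[Ch.~8]{Mar1}.
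\begin{itemize}
\item[(K1)] $U$ is the group of group-like elements in the completion of the $Q_+$-graded Kostant form over $\F_q$. Each vector $b$ of a fixed basis of the root space $\fg_\alpha$ has twisted exponentials $1+tb+\cdots$, $t\in\F_q$, whose remaining terms have weights $2\alpha,3\alpha,\ldots$ Let $\Psi$ be closed, and order the basis vectors with weights in $\Psi$ arbitrarily. The ordered products of their twisted exponentials are distinct and form a closed subgroup $U(\Psi)$, independent of the choices and normalised by $T$. The subgroups $U(\Psi)$ with $\Delta_+\setminus\Psi$ finite form a basis of neighbourhoods of $1$.
\item[(K2)] If $(\Psi+Q_+)\cap\Delta\subseteq\Psi$, then $U(\Psi)$ is normal in $U$.
\item[(K3)] If $\Psi$ is closed and $w\Psi\subseteq\Delta_+$, then $\dw U(\Psi)\dw^{-1}=U(w\Psi)$.
\item[(K4)] $P_J=BW_JB$ is a semidirect product $L_J\ltimes U_J$, where $U_J=U(\Delta_+\setminus\Delta_J)$ and $L_J$ is the Mathieu-Rousseau group with torus $T$ and simple roots indexed by $J$. We have $L_J=TL_J^\circ$, where $L_J^\circ$ is generated by $U(\Delta_J\cap\Delta_+)$ and the root groups of $-\alpha_j$, $j\in J$. The groups $L_J^\circ$ and $L_{J^\perp}^\circ$ commute.
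\end{itemize}
The group $P_J$ is open. It is compact exactly when $J$ is spherical, in which case $L_J$ is a finite reductive group.

Let $\F$ be an algebraically closed field of characteristic different from $p$. Let $\M(G)$ be the category of smooth representations over $\F$ and $\sH$ the Hecke algebra of $G$. Averaging over a compact pro-$p$ subgroup $H$ is an idempotent distribution $e(H)$, which projects any $V\in\M(G)$ onto $V^H$. Hence we have exact functors
$$
R_J=\cind_{P_J}^G:\M(L_J)\to\M(G),\qquad r_J:\M(G)\to\M(L_J),\quad r_JV=V^{U_J},
$$
and $R_J$ is left adjoint to $r_J$. The same functors for $L_I$ in place of $G$ are denoted by $R^I_J$ and $r^I_J$. They are transitive. The usual Mackey formula survives the completion.

\begin{lemma}\label{mackey}
For $I,J\subseteq S$ and $Y\in\M(L_J)$ we have
$$
r_IR_JY\cong\bigoplus_w R^I_K\big(w\cdot r^J_{K'}Y\big).
$$
Here $w$ runs over the shortest representatives of $W_I\backslash W/W_J$, and $K\subseteq I$, $K'\subseteq J$ are the largest subsets with $wK'=K$.
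\end{lemma}
\begin{proof}
The restriction of $R_JY$ to $P_I$ is the sum of the representations $\cind_H^{P_I}\dw Y$, where $H=P_I\cap\dw P_J\dw^{-1}$. Fix $w$. We have $W_I\cap wW_Jw^{-1}=W_K$. Since $w^{-1}\alpha_i>0$ for $i\in I$, it follows that $\Delta_I\cap w\Delta_J=\Delta_K$.

The group $H$ stabilises two residues of the building, hence also their projections to each other. Thus $H=P_K\cap\dw P_{K'}\dw^{-1}$. This contains $L_K=\dw L_{K'}\dw^{-1}$. By (K1), $U_K=U(\Theta')U(\Theta)$, where
$$
\Theta'=\{\alpha>0\mid w^{-1}\alpha<0\},\qquad\Theta=\{\alpha\in\Delta_+\setminus\Delta_K\mid w^{-1}\alpha>0\}.
$$
The group $U(\Theta)$ fixes the coset $\dw P_{K'}$, whereas $U(\Theta')$ acts freely on its orbit. Consequently,
\begin{equation}\label{inter}
H=L_K\ltimes U(\Theta).
\end{equation}
The set $\Theta$ contains the positive roots of $\Delta_I\setminus\Delta_K$ and those of $w(\Delta_J\setminus\Delta_{K'})$, and the latter lie outside $\Delta_I$. So $HU_I=P_K$, and both $U(\Theta)$ and $H\cap U_I$ have image $\dw(U_{K'}\cap L_J)\dw^{-1}$ in $\dw L_J\dw^{-1}$. Therefore
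$$
\big(\cind_H^{P_I}\dw Y\big)^{U_I}\cong\cind_{P_K}^{P_I}\big((\dw Y)^{H\cap U_I}\big)\cong R^I_K\big(w\cdot r^J_{K'}Y\big).\qedhere
$$
\end{proof}

We shall need a theorem of Howlett and Lehrer \cite{HL2}.
\begin{itemize}
\item[(HL)] Let $U'$ and $U''$ be the unipotent radicals of two parabolic subgroups with a common Levi subgroup in a finite reductive group of characteristic $p$. Then $e(U''):Y^{U'}\to Y^{U''}$ is bijective for every representation $Y$ over $\F$.
\end{itemize}

\begin{lemma}\label{assoc}
Suppose that $wJ\subseteq S$, and put $E=J^\infty$. Then $w\in W_{E^\perp}$, and the functors $r_{wJ}$ and $w\cdot r_J$ are isomorphic.
\end{lemma}
\begin{proof}
By Deodhar's theorem \cite[Prop.~5.5]{Deo} (cf. \cite{BH}), $w$ is a product of elementary steps. Each step lies in $W_K$ for a spherical $K\subseteq E^\perp$ and carries one subset of $E\cup K$ containing $E$ to another. For one step, apply (HL) to the finite group $L_K$ acting on $r_{E\cup K}V$.
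\end{proof}

\section{Filtration Subgroups and a Convex Function}

In this section and the next, $E=S^\infty$. Let $X\cong\R^E$ be the space of real linear forms on $Q$ that vanish on $\alpha_i$ for $i\notin E$. We write $\beta(x)$ for the value of $x\in X$ on $\beta$. Let $C\subseteq X$ be the cone of points with $\alpha_i(x)\geq0$ for all $i$. For $x\in C$ put
$$
I(x)=\{i\in S\mid\alpha_i(x)=0\},\qquad P_x=P_{I(x)},
$$
and call $x$ \emph{spherical} if $I(x)$ is. Following Moy and Prasad, we define
$$
G_{x,1}=U(\{\alpha\mid\alpha(x)\geq1\}),\qquad G_{x,1+}=U(\{\alpha\mid\alpha(x)>1\}),\qquad e_x=e(G_{x,1+}).
$$
There is no need for a second parameter, since $x$ can be rescaled. If $y$ takes the same small positive value on all $\alpha_i$, $i\in E$, then $G_{y,1+}$ is an arbitrarily small open subgroup.

\begin{lemma}\label{filt}
Let $x\in C$.
\begin{enumerate}
\item The groups $G_{x,1}$ and $G_{x,1+}$ are normal in $P_x$.
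\item $G_{z,1+}\supseteq G_{x,1+}$ for all $z\in C$ sufficiently close to $x$.
\item The quotient $G_{x,1}/G_{x,1+}$ is isomorphic to $\fa_x=\bigoplus_{\alpha(x)=1}\fg_\alpha$. The image in $\fa_x$ of a subgroup $U(\Psi)\subseteq G_{x,1}$ is the sum of those summands for which $\alpha\in\Psi$.
\item If $x$ is spherical, there is $c>0$ such that $\beta(x)\geq c\hgt(\beta)$ whenever $\beta$ is supported on $E$ and $W_{I(x)}\beta\subseteq Q_+$. In particular, only finitely many positive roots satisfy $\alpha(x)\leq1$, and $G_{x,1+}$ is open.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows from (K2) and (K3).

The values of $x$ on $Q_+$ form a discrete set, so those exceeding $1$ are bounded away from $1$. Given $\varepsilon>0$, we have $\alpha(z)\geq(1-\varepsilon)\alpha(x)$ for all $\alpha\in\Delta_+$ once $z\in C$ is close to $x$. This gives (2).

For (3), send an element of $G_{x,1}$ to the sum of its components of weights $\nu$ with $\nu(x)=1$. By (K1) this is a homomorphism with the required properties.

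For (4), let $u\in X$ be the combination of the coroots indexed by $I(x)\cap E$ that takes the value $1$ on the corresponding simple roots. For a small $\varepsilon>0$ the point $x'=x+\varepsilon u$ is positive on all $\alpha_i$, $i\in E$. The average of its $W_{I(x)}$-orbit is $x$. Thus $\beta(x)\geq\beta(x')/|W_{I(x)}|$, which is the inequality. It applies to all roots in $\Delta_+\setminus\Delta_{I(x)}$.
\end{proof}

We now choose the function to be minimised. By \cite[Th.~4.3]{Kac} there is $\gamma\in Q_+$ whose support is the union of the indefinite components of $S$ and which satisfies $\langle\gamma,\alpha_i^\vee\rangle<0$ for all $i$ in this union. Let $\delta_1,\ldots,\delta_m$ be the null roots of the affine components. Put
$$
\Gamma=\{w\gamma+n_1\delta_1+\cdots+n_m\delta_m\mid w\in W,\ n_k\in\Z_{>0}\},\qquad
\Phi(x)=\sum_{\beta\in\Gamma}e^{-\beta(x)}.
$$
Since $w\gamma-\gamma\in Q_+$, each element of $\Gamma$ lies in $Q_+$ and has support $E$. The function $\Phi:X\to(0,\infty]$ is $W$-invariant and lower semicontinuous. Exponential sums of this kind go back to Looijenga \cite{Loo}.

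\begin{lemma}\label{phi}
Let $x\in C$.
\begin{enumerate}
\item $\Phi(x)<\infty$ if and only if $x$ is spherical. In this case $\Phi$ is differentiable at $x$ with derivative $-\lambda_x$, where
$$\lambda_x=\sum_{\beta\in\Gamma}e^{-\beta(x)}\beta\in Q\otimes\R$$
is fixed by $W_{I(x)}$.
\item Suppose that $S$ has no affine component and $x$ is spherical. If $y\in X$, $y\neq x$ and $\Phi(y)\leq\Phi(x)$, then $\lambda_x(y)>\lambda_x(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be spherical. The number of elements of $Q_+$ of a given height grows polynomially, so by Lemma~\ref{filt}(4) the series and its derivative converge uniformly near $x$. If $x$ is not spherical, then either $W_{I(x)}\gamma$ is infinite or some $\delta_k(x)$ is zero. In both cases infinitely many terms of the series are equal.

Convexity of each term gives $\Phi(y)\geq\Phi(x)-\lambda_x(y-x)$, with equality only if $\beta(y)=\beta(x)$ for all $\beta\in\Gamma$. In (2) the set $\Gamma=W\gamma$ spans the dual of $X$, since $s_i\gamma-\gamma$ is a non-zero multiple of $\alpha_i$ for each $i\in E$. So the inequality is strict.
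\end{proof}

\begin{defn}
Let $x\in C$ be spherical and let $\chi:\fa_x\to\F^\times$ be a character. Its \emph{support} is the set of roots $\alpha$ such that $\chi$ is non-trivial on $\fg_\alpha$. We call $\chi$ \emph{optimal} if, for every $g\in P_x$, the vector $\lambda_x$ is a non-negative combination of the roots in the support of $g\chi$.
\end{defn}

This condition is a relative of the stability used by Reeder and Yu to construct epipelagic representations \cite{RY}. Let $f_x\in\sH$ be the sum of the idempotents attached to the optimal characters, viewed as characters of $G_{x,1}$. Then $f_x=f_xe_x$, and $f_x$ commutes with $P_x$. It is fixed by the anti-involution of $\sH$ induced by $g\mapsto g^{-1}$, which allows us to reverse the products in the next section. We obtain a direct factor
$$
\Lambda_x=f_x\,\F[P_x/G_{x,1+}]
$$
of the group algebra of a finite group.

\section{Cuspidal Representations}

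A representation $V\in\M(G)$ is \emph{cuspidal} if $r_{S\setminus\{i\}}V=0$ for all $i\in S$. It is \emph{cuspidal at infinity} if this holds for all $i\in E$. The two notions agree when $S$ is connected and not spherical. Both pass to subquotients and direct sums.

Our first lemma plays the role of the relations between idempotents along geodesics in the work of Meyer and Solleveld \cite{MS}.

\begin{lemma}\label{orth}
Let $x,y\in C$ with $x$ spherical, and let $g\in B\dw B$.
\begin{enumerate}
\item If $\lambda_x(wy)>\lambda_x(x)$, then $f_x\,g\,e_y=0$.
\item If $i\in E$, then $f_x\,g\,e(U_{S\setminus\{i\}})=0$.
\item If $S$ has no affine component and $\Phi(y)\leq\Phi(x)$, then $f_x\,g\,e_y=0$ unless $y=x$ and $g\in P_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the idempotents involved commute with $B$, so we may assume that $g=\dw$. Suppose that $v\in X$ satisfies $\lambda_x(v)>0$, and consider the closed set
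$$
\Theta_v=\{\alpha\in\Delta_+\mid\alpha(x)\geq1,\ \alpha(v)>0\}.
$$
The support of an optimal character must contain a root with $\alpha(v)>0$. Such a character is non-trivial on $U(\Theta_v)$. Hence $f_xe(U(\Theta_v))=0$, and so $f_xe(H)=0$ for every compact pro-$p$ group $H\supseteq U(\Theta_v)$.

For (1) take $v=wy-x$. Each $\alpha\in\Theta_v$ satisfies $\alpha(wy)>1$. By (K3), $U(\Theta_v)\subseteq\dw G_{y,1+}\dw^{-1}$.

For (2) take $v=w\omega$, where $\alpha_j(\omega)=\delta_{ij}$. The set $\Gamma$ is $W$-stable and its elements have support $E$, so $\lambda_x(v)>0$. Each root in $w^{-1}\Theta_v$ is positive and involves $\alpha_i$. Thus $U(\Theta_v)\subseteq\dw U_{S\setminus\{i\}}\dw^{-1}$.

In (3) we have $\Phi(wy)\leq\Phi(x)$. If $wy\neq x$, apply (1) and Lemma~\ref{phi}(2). If $wy=x$, then $y=x$ and $w\in W_{I(x)}$, since both points lie in $C$.
\end{proof}

\begin{lemma}\label{exist}
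If $V\neq0$ is cuspidal at infinity, then $f_xV\neq0$ for some spherical $x\in C$.
\end{lemma}
\begin{proof}
Let $D=\{x\in C\mid e_xV\neq0\}$. This set contains spherical points because $V$ is smooth. It is closed by Lemma~\ref{filt}(2). If $\alpha_i(x)>1$, then $G_{x,1+}\supseteq U_{S\setminus\{i\}}$ and $x\notin D$. So $D$ is compact, and $\Phi$ attains its minimum on $D$ at a point $x$. The minimum is finite, hence $x$ is spherical.

Let $\chi$ be a character of $\fa_x$ occurring in $e_xV$, and suppose that it is not optimal. Its $P_x$-conjugates also occur, so we may assume that $\lambda_x$ is outside the cone spanned by the support of $\chi$. By Farkas' lemma there is $v\in X$ such that $\lambda_x(v)>0$ and $\alpha(v)\leq0$ on the support of $\chi$. Moving both $\chi$ and $v$ by an element of $W_{I(x)}$, we can arrange that $\alpha_i(v)\geq0$ for $i\in I(x)$.

For a small $\varepsilon>0$ the point $z=x+\varepsilon v$ lies in $C$ and satisfies $\Phi(z)<\Phi(x)$. By parts (2) and (4) of Lemma~\ref{filt}, a root satisfies $\alpha(z)>1$ if and only if either $\alpha(x)>1$, or $\alpha(x)=1$ and $\alpha(v)>0$. Thus $G_{z,1+}$ is a subgroup of $G_{x,1}$ on which $\chi$ is trivial. So $z\in D$, a contradiction.
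\end{proof}

We can now describe all representations that are cuspidal at infinity. Let $\M^\infty(G)$ be their category. Let $\M'(G)$ be the category of representations generated by their subspaces $V^{U_{S\setminus\{i\}}}$, $i\in E$.

\begin{thm}\label{cusp}
There is a decomposition $\M(G)=\M^\infty(G)\times\M'(G)$. If $S$ has no affine component, then the following statements hold.
\begin{enumerate}
\item The functor
$$
\prod_{x\in C\ \mathrm{spherical}}\Lambda_x\mbox{-}\mathrm{Mod}\longrightarrow\M^\infty(G),\qquad(\tau_x)\mapsto\bigoplus_x\cind_{P_x}^G\tau_x,
$$
is an equivalence with quasi-inverse $V\mapsto(f_xV)$.
\item Each irreducible $V\in\M^\infty(G)$ is isomorphic to $\cind_{P_x}^G\tau$ for a unique spherical $x\in C$ and a unique simple $\Lambda_x$-module $\tau$. Every such pair $(x,\tau)$ occurs.
\item These irreducible representations are admissible and have compactly supported matrix coefficients. Only finitely many of them contain a non-zero vector fixed by a given open subgroup.
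\end{enumerate}
\end{thm}
\begin{proof}
Given $V\in\M(G)$, let $V_1$ be the subrepresentation generated by all $f_xV$, and $V_2$ the one generated by all $V^{U_{S\setminus\{i\}}}$, $i\in E$. By Lemma~\ref{orth}(2), $V_1$ is cuspidal at infinity and $V_2$ is killed by every $f_x$. Both $V_1\cap V_2$ and $V/(V_1+V_2)$ are cuspidal at infinity and killed by every $f_x$. They vanish by Lemma~\ref{exist}. For the same reason there are no non-zero morphisms between $\M^\infty(G)$ and $\M'(G)$ in either direction. This proves the decomposition.

Assume now that there is no affine component. Given two spherical points, apply Lemma~\ref{orth}(3) with the one that has the larger value of $\Phi$ in the role of $x$. We get
\begin{equation}\label{key}
f_x\,g\,f_y=0\quad\mbox{unless }x=y\mbox{ and }g\in P_x.
\end{equation}
Let $\tau$ be a $\Lambda_y$-module. The representation $\cind_{P_y}^G\tau=\bigoplus_{g\in G/P_y}g\tau$ is cuspidal at infinity by Lemma~\ref{orth}(2). By (\ref{key}), $f_y$ projects it onto $\tau$ and all other $f_x$ kill it. Hence, for $V\in\M^\infty(G)$, the natural map
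$$
\bigoplus_x\cind_{P_x}^G(f_xV)\longrightarrow V
$$
becomes an isomorphism after applying any $f_x$. Its kernel and cokernel vanish by Lemma~\ref{exist}. This proves (1), and (2) follows.

For (3), let $V=\cind_{P_x}^G\tau$ and let $y\in C$ be positive on all $\alpha_i$, $i\in E$. The stabiliser of $\gamma$ in $W$ is finite, so
$$
\lambda_x(wy)\geq e^{-\gamma(x)}\,(w^{-1}\gamma)(y)\longrightarrow\infty\quad\mbox{as }\ell(w)\to\infty.
$$
By Lemma~\ref{orth}(1), $e_yg\tau=0$ for all $g$ outside a compact set. Thus $e_yV$ is finite dimensional and the matrix coefficients are compactly supported.

If $e_yV\neq0$, then $\Phi(x)\leq\Phi(y)$ by Lemma~\ref{orth}(3). Moreover, $\alpha_i(x)\leq1$ for all $i$, as in the proof of Lemma~\ref{exist}. These inequalities define a compact set of spherical points. By Lemma~\ref{filt}, only finitely many groups $G_{x,1+}$ occur on this set. It remains to see that each group arises from at most one point with $f_x\neq0$. Indeed, if $x\neq x'$ give the same group and $\Phi(x')\leq\Phi(x)$, then $f_x=f_xe_{x'}=0$.
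\end{proof}

\begin{ex}
Let $S$ be connected and indefinite. If $\alpha_i(x)=1$ for all $i$, then $P_x=B$, and a character is optimal exactly when it is non-trivial on every simple root space. The resulting representations are analogues of the simple supercuspidals of Gross and Reeder \cite{GR}.

There are infinitely many others. Each positive multiple $\beta$ of $\gamma$ is a root \cite[Th.~5.4]{Kac}. Choose $x$ with $I(x)=\emptyset$ and $\beta(x)=1$, and a character $\chi$ with support $\{\beta\}$. Its $B$-conjugates have the same support, and $w\beta-\beta\in Q_+$ for all $w$. By (K3), $\chi$ is non-trivial on the intersection of $G_{x,1}$ with any conjugate of $U_J$, $J\neq S$. The same holds for the conjugates of $G_{y,1+}$ if $\beta(y)>1$. So $\cind_{G_{x,1}}^G\chi$ is cuspidal and has no vectors fixed by $G_{y,1+}$.
\end{ex}

\section{Bernstein Decomposition}

From now on $\F=\C$. We apply Theorem~\ref{cusp} to the Levi subgroup $L_J$, so that $E$ now stands for $J^\infty$. The group $L^\circ_{J\setminus E}$ is finite and normal in $L_J$. Its cuspidal representations split off from the rest by Maschke's theorem, and this splitting is $L_J$-stable. Together with Theorem~\ref{cusp}, this shows that the cuspidal representations form a direct factor of $\M(L_J)$. The complementary factor contains $R^J_KY$ for all $K\subsetneq J$ and all $Y$. If $J$ has no affine component, then $\M^\infty(L_J)$ is semisimple, and its objects are projective in $\M(L_J)$.

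A \emph{cuspidal datum} is a pair $(J,\fb)$, where $\fb$ is a direct factor of $\M(L_J)$ of the following kind.
\begin{itemize}
\item If $J$ has no affine component, $\fb$ consists of the multiples of one irreducible cuspidal representation $\sigma$. We then write $(J,\sigma)$ for the datum.
\item If $J$ has an affine component, $\fb$ consists of all cuspidal representations.
\end{itemize}
The data $(J,\fb)$ and $(wJ,w\fb)$, where $wJ\subseteq S$, are called \emph{associate}. Let $c_{J,\fb}V$ be the component of $r_JV$ in $\fb$. For an association class $\fs$, let $\M_\fs(G)$ be the category of those $V$ with $c_{J,\fb}V=0$ for all $(J,\fb)\notin\fs$. Finally, put
$$
W(J)=\{w\in W\mid wJ=J\},\qquad W(J,\sigma)=\{w\in W(J)\mid w\sigma\cong\sigma\}.
$$

\begin{thm}\label{bern}
(cf. \cite{Ber,BK2,HL1,Mor}) There is a decomposition
$$\M(G)=\prod_\fs\M_\fs(G).$$
If $\fs$ is the class of $(J,\sigma)$, where $J$ has no affine component, then the following statements hold.
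\begin{enumerate}
\item $R_J\sigma\cong\cind_P^G\tau$ for a compact standard parabolic subgroup $P$ and an irreducible representation $\tau$ of $P$.
\item The pair $(P,\tau)$ is a type for $\fs$: a representation lies in $\M_\fs(G)$ if and only if it is generated by its $\tau$-isotypic vectors. The functor $\Hom_P(\tau,-)$ is an equivalence from $\M_\fs(G)$ to the category of right modules over $\sH_\fs=\End_G(R_J\sigma)$.
\item The class $\fs$ is finite, $W(J,\sigma)$ has finite index in $W(J)$, and $\sH_\fs$ has a basis indexed by $W(J,\sigma)$.
\end{enumerate}
\end{thm}
\begin{proof}
The functors $c_{J,\fb}$ are exact and commute with direct sums. They have no common zero except $V=0$: if $J$ is minimal with $r_JV\neq0$, then $r_JV$ is cuspidal. By Lemma~\ref{assoc}, associate data give isomorphic functors, up to transport by $w$. If $Y\in\M(L_{J'})$ is cuspidal, then by Lemma~\ref{mackey}
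\begin{equation}\label{cpart}
\mbox{the cuspidal part of }r_JR_{J'}Y\mbox{ is }\bigoplus_{wJ'=J}wY.
\end{equation}
In particular, $R_JY\in\M_\fs(G)$ for $Y\in\fb$ and $(J,\fb)\in\fs$.

Choose a datum $(J,\fb)$ in each class $\fs$, and let $V_\fs$ be the image of the map $R_Jc_{J,\fb}V\to V$. Then $V_\fs\in\M_\fs(G)$ and $c_{J,\fb}V_\fs=c_{J,\fb}V$. Hence every functor $c_{J,\fb}$ turns $\bigoplus_\fs V_\fs\to V$ into an isomorphism, so this map is an isomorphism. A morphism between different components has an image killed by all these functors, hence is zero. This proves the decomposition.

Statement (1) follows from Theorem~\ref{cusp}(2) for $L_J$, by inflation and induction in stages. Thus $R_J\sigma$ is finitely generated and projective. We have just seen that it generates $\M_\fs(G)$, which proves (2).

If $wJ\subseteq S$, then $w\in W_{E^\perp}$, so $\dw$ centralises $L_E^\circ$. Conjugation by $\dw$ on $L_J$ is therefore determined by its restriction $L_{J\setminus E}\to L_{w(J\setminus E)}$, an isomorphism of finite groups. There are finitely many possibilities, which gives the first two claims of (3). By (\ref{cpart}), $\sH_\fs\cong\bigoplus_{w\in W(J)}\Hom_{L_J}(\sigma,w\sigma)$, which gives the last one.
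\end{proof}

For $J=\emptyset$ and trivial $\sigma$, the algebra $\sH_\fs$ is the Iwahori-Hecke algebra. Let us say that $\fs$ has \emph{depth zero} if $J$ is spherical, and \emph{positive depth} otherwise. For an affine group, the cuspidal representations in our sense are exactly those of positive depth.

\begin{cor}\label{hyp}
Let $S$ be connected and indefinite, with every proper connected subdiagram of finite or affine type. Then $\M(G)$ is the product of
\begin{itemize}
\item the depth zero components,
\item the semisimple category of cuspidal representations,
\item the positive depth part of $\M(L_J)$, for each affine $J\subset S$.
\end{itemize}
If there is no affine $J$, then every irreducible representation of positive depth is cuspidal and is induced from a compact parabolic subgroup.
\end{cor}
\begin{proof}
A proper non-spherical subset $J$ is connected and affine, and omits exactly one vertex. So $J^\perp=\emptyset$, and by Lemma~\ref{assoc} only $w=1$ satisfies $wJ\subseteq S$. By (\ref{cpart}), $R_J$ is an equivalence from the cuspidal category of $L_J$ onto the corresponding component.
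\end{proof}

For example, the group of type $E_{10}$ has a single factor of the third kind, coming from the affine group of type $E_9$.

These results pass to other completions. If $p>|a_{ij}|$ for all $i\neq j$, which is always so in the simply laced case, then the Carbone-Garland and R\'emy-Ronan completions are quotients of $G$ by compact normal subgroups contained in $B$ (see \cite[\S6]{Rou} and the introduction of \cite{Mar2}). For such a quotient one keeps the types $\tau$ that are trivial on the normal subgroup.

\section{Homological Duality}

The homological dual $\nabla V$ of \cite[\S8]{HR} is a complex with cohomology $\Ext^n_G(V,\sH)$. If it is concentrated in one degree, we denote its cohomology by $V^\vee$. Hristova and Rumynin conjecture that this always happens for a simple $V$ \cite[Conj.~8.2]{HR}. They also conjecture that, if $V^B\neq0$, then $(V^\vee)^B$ is the Iwahori-Matsumoto twist of $V^B$ \cite[Conj.~8.4]{HR}.

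Fix the class $\fs$ of a datum $(J,\sigma)$, where $J$ has no affine component. Write $E=J^\infty$, $I=J\setminus E$ and
$$
\sF(V)=\Hom_G(R_J\sigma,V)=\Hom_{P_J}(\sigma,V).
$$
By Theorem~\ref{bern}(1), $\sF(V)$ is finite dimensional if $V$ is admissible.

Let $\sS$ be the poset of spherical subsets of $E^\perp$. The Davis complex $\Sigma$ of $W_{E^\perp}$ is the realisation of the poset of cosets $wW_K$, where $w\in W_{E^\perp}$ and $K\in\sS$. It is a CAT(0)-space \cite[Ch.~12]{Dav}, so the fixed set $\Sigma^I$ of $W_I$ is contractible. This set is the realisation of the subposet of fixed cosets. If $w$ is the shortest element of $wW_K$, then this coset is fixed exactly when $w^{-1}I\subseteq K$. It follows that $W(J)$ acts on $\Sigma^I$ properly and cocompactly. Therefore
$$
D^n(J):=H^n\big(W(J),\C[W(J)]\big)\cong H^n_c(\Sigma^I,\C).
$$

For $V\in\M_\fs(G)$ and $K\in\sS$ put
$$
V_K=R_{E\cup K}\,r_{E\cup K}V=\bigoplus_{\rho\in G/P_{E\cup K}}V^{U_\rho},
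$$
where $U_\rho=gU_{E\cup K}g^{-1}$ for $\rho=gP_{E\cup K}$. If $\rho\subseteq\rho'$, then $V^{U_\rho}\subseteq V^{U_{\rho'}}$. So $K\mapsto V_K$ is a functor on $\sS$. Its chain complex
$$
C_n(V)=\bigoplus_{K_0\subsetneq\cdots\subsetneq K_n}V_{K_0}
$$
has a natural augmentation to $V$. It is a variant of the complex of Schneider and Stuhler \cite{SS}. We analyse it by the method that Deligne and Lusztig use for finite groups \cite{DL}.

\begin{prop}\label{res}
Let $V\in\M_\fs(G)$. Then $\sF(C_\bullet(V))\cong C_\bullet(\Sigma^I,\C)\otimes\sF(V)$, and $C_\bullet(V)$ is a projective resolution of $V$. Its terms are finitely generated if $\dim\sF(V)<\infty$.
\end{prop}
\begin{proof}
Let us decompose $\sF(V_K)$ according to the $P_J$-orbits on $G/P_{E\cup K}$. Since $\sigma$ is cuspidal, Lemma~\ref{mackey} shows that only the orbits of the cosets $\rho=\dw P_{E\cup K}$ with $w^{-1}J\subseteq E\cup K$ contribute. By Lemma~\ref{assoc} these orbits correspond to the fixed cosets $c=wW_K$, where $w$ is the shortest element of $c$. We obtain
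\begin{equation}\label{stalk}
\sF(V_K)=\bigoplus_c M_c,\qquad M_c=\Hom_{L_J}\big(\sigma,V^{U(c)}\big),\qquad U(c)=\dw U_{w^{-1}J}\dw^{-1}.
\end{equation}
Explicitly, let $P_\rho$ be the stabiliser of $\rho$. By (\ref{inter}), the $P_J$-orbit of $\rho$ is a finite $U_J$-orbit, and $U(c)=U_\rho\,(U_J\cap P_\rho)$. An element of the summand $M_c$ is an equivariant family of maps from $\sigma$, indexed by this orbit. We identify it with its member $\varphi$ at $\rho$.

Let $K\subseteq K'$, and let $c'\supseteq c$ and $\rho'\supseteq\rho$ be the corresponding cosets. The map $V_K\to V_{K'}$ sends $\varphi\in M_c$ to
$$
\sum_{u\in(U_J\cap P_{\rho'})/(U_J\cap P_\rho)}u\varphi\ \in M_{c'}.
$$
This is a positive multiple of $e(U(c'))\varphi$. Both $U(c)$ and $U(c')$ contain $U_{\rho'}$. Modulo $U_{\rho'}$ they are the unipotent radicals of two parabolic subgroups, with a common Levi subgroup, in a finite reductive group of type $K'$. By (HL) the map $M_c\to M_{c'}$ is an isomorphism.

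Thus $c\mapsto M_c$ is a local system on $\Sigma^I$, and $\sF(C_\bullet(V))$ is its chain complex. The system is constant because $\Sigma^I$ is contractible. The augmentation identifies its stalk at $c=W_I$ with $\sF(V)$. This proves the first claim and shows that $\sF(C_\bullet(V))$ is a resolution of $\sF(V)$.

Now $V$ is a quotient of a sum of copies of $R_J\sigma$. By Lemma~\ref{mackey}, $Y=r_{E\cup K}V$ is a quotient of a sum of representations $R^{E\cup K}_{J'}\sigma'$ with $(J',\sigma')\in\fs$. Hence $V_K\in\M_\fs(G)$, and the exactness of $C_\bullet(V)\to V\to0$ follows from Theorem~\ref{bern}(2).

Every such $J'$ contains $E$, so $r_{(E\cup K)\setminus\{i\}}V=0$ for $i\in E$. This means that $Y$ is cuspidal at infinity, hence projective. Therefore $V_K$ is projective as well. Finally, $\fs$ is finite, and by Lemma~\ref{assoc} each space $\Hom(R^{E\cup K}_{J'}\sigma',Y)$ is isomorphic to $\sF(V)$. If the latter is finite dimensional, then $Y$ and $V_K$ are finitely generated.
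\end{proof}

\begin{thm}\label{dual}
Let $0\neq V\in\M_\fs(G)$ with $\dim\sF(V)<\infty$. Then
$$
\Ext^n_G(V,R_J\sigma)\cong\sF(V)^*\otimes D^n(J)
$$
as vector spaces. Moreover, $\Ext^n_G(V,\sH)\neq0$ if and only if $D^n(J)\neq0$.
\end{thm}
\begin{proof}
The multiples of $\sigma$ form a direct factor of $\M(L_J)$. So Frobenius reciprocity for smooth induction and (\ref{stalk}) give natural isomorphisms
$$
\Hom_G(V_K,\Ind_{P_J}^G\sigma)\cong\Hom_{L_J}(r_JV_K,\sigma)\cong\sF(V_K)^*=\prod_cM_c^*.
$$
We claim that the maps with image in $R_J\sigma$ correspond to $\bigoplus_cM_c^*$. Indeed, an element of $M_c^*$ sends the generating subspace $r_{E\cup K}V$ of $V_K$ to functions supported on $P_J\dw P_{E\cup K}$. This double coset is a finite union of cosets $P_Jg$, because $w$ commutes with $W_E$ and $W_K$ is finite. Conversely, $r_{E\cup K}V$ is finitely generated over $P_{E\cup K}$, so a map into $R_J\sigma$ involves only finitely many double cosets.

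By Proposition~\ref{res}, $\Hom_G(C_\bullet(V),R_J\sigma)$ is therefore the complex of finitely supported cochains on $\Sigma^I$ with values in $\sF(V)^*$. This proves the formula.

The $\fs$-component of $\sH$ is projective. It has $R_J\sigma$ as a direct summand and is itself a direct summand of a sum of copies of $R_J\sigma$. The resolution is finitely generated, so $\Ext^n_G(V,-)$ commutes with direct sums. The last claim follows.
\end{proof}

\begin{cor}\label{conj}
Let $V\in\M_\fs(G)$ be simple and admissible.
\begin{enumerate}
\item $\nabla V$ is concentrated in degree $d$ if and only if $D^\bullet(J)$ is. So \cite[Conj.~8.2]{HR} holds for $V$ exactly when $W(J)$ is a duality group over $\mathbb{Q}$.
\item If, in addition, $\dim D^d(J)=1$, then $V^\vee$ is simple.
\item If $V^B\neq0$, then $\Ext^n_G(V,\sH)^B\cong(V^B)^*\otimes H^n(W,\C[W])$ as vector spaces. So \cite[Conj.~8.4]{HR} fails for $V$ unless $W$ is a Poincar\'e duality group over $\mathbb{Q}$.
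\end{enumerate}
\end{cor}
\begin{proof}
Statement (1) is immediate, and (3) is the case of $J=\emptyset$ and trivial $\sigma$.

For (2), write $R_J\sigma=\sH\epsilon$, where $\epsilon$ is a primitive idempotent attached to $\tau$. Then $\Ext^d_G(V,\sH)\epsilon=\Ext^d_G(V,R_J\sigma)$. So $V^\vee$ lies in the component of the contragredient datum, and its Hecke module has dimension $\dim\sF(V)$. Hence $V\mapsto V^\vee$ is an exact contravariant functor between the objects of these two components that have finite dimensional Hecke modules. By Proposition~\ref{res} all such objects have finite resolutions by finitely generated projectives, so $V^{\vee\vee}\cong V$. An anti-equivalence preserves simplicity.
\end{proof}

For the trivial representation, (1) recovers a theorem of Castellano and Weigel \cite[Th.~6.11]{CW}.

\begin{ex}
Suppose that $W$ is a cocompact reflection group of the real hyperbolic $n$-space and that $S$ has no affine subdiagram. If $J$ is spherical, then $W(J)$ acts properly and cocompactly on a totally geodesic subspace of dimension $n-|J|$. Otherwise $W_{E^\perp}$ is finite, since $W$ does not contain $\Z^2$. Thus \emph{every} simple admissible representation has a simple dual, placed in degree $n-|J|$ in depth zero and in degree $0$ in positive depth.

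On the other hand, let $W$ be the free product of $\Z/2$ and the affine Weyl group of type $\widetilde{A}_2$. Then $D^1(\emptyset)$ and $D^2(\emptyset)$ are both non-zero, so the first conjecture fails for all admissible simple representations with $B$-fixed vectors. If $W$ is the free product of three copies of $\Z/2$, then the first conjecture holds for these representations. The second one fails, because $D^1(\emptyset)$ is infinite dimensional.
\end{ex}

Degree zero in Theorem~\ref{dual} gives compact induction for the representations that would be called supercuspidal in the $p$-adic setting.

\begin{cor}\label{compact}
If $V\in\M_\fs(G)$ is irreducible and has compactly supported matrix coefficients, then it is induced from a compact parabolic subgroup. In particular, if $S$ has no affine subdiagram, this holds for every irreducible representation of $G$ with compactly supported matrix coefficients.
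\end{cor}
\begin{proof}
Such a $V$ is admissible and embeds into $\sH$. By Theorem~\ref{dual}, $D^0(J)\neq0$, so $W(J)$ is finite. The finite group $W(J)W_I$ fixes a point of $\Sigma$, hence a coset $wW_K$ with $K\in\sS$. Passing to an associate datum, we may assume that $I\subseteq K$ and $W(J)\subseteq W_K$.

The representation $Y=R_J^{E\cup K}\sigma$ is cuspidal at infinity, hence semisimple. The functor $R_{E\cup K}$ embeds $\End(Y)$ into $\sH_\fs$. Both algebras have dimension $|W(J,\sigma)|$ by Theorem~\ref{bern}(3), so they coincide. By Theorem~\ref{bern}(2), $V\cong R_{E\cup K}Y_0$ for an irreducible summand $Y_0$ of $Y$. It remains to apply Theorem~\ref{cusp}(2) to $Y_0$.
\end{proof}

Several questions are left open. We have not subdivided the components attached to subsets with an affine component, nor constructed types for them; here strict convexity fails and the problem is one about loop groups. We have not treated the closure of the minimal Kac-Moody group in those small characteristics where it is a proper subgroup of $G$. Theorem~\ref{dual} says nothing about simple objects whose Hecke modules are infinite dimensional. Finally, we expect that the algebras $\sH_\fs$ admit presentations of Howlett-Lehrer type \cite{HL1}.

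\end{document}
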